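\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper, margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[linktocpage=true]{hyperref}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{note}[mydef]{Note}
\newtheorem{remark}[mydef]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[mydef]{Theorem}
\newtheorem{proposition}[mydef]{Proposition}
\newtheorem{lemma}[mydef]{Lemma}
\newtheorem{corollary}[mydef]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
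\newcommand{\cO}{\mathcal{O}}
\newcommand{\fB}{\mathfrak{B}}

\title[Small Galois groups]{Counting polynomials and algebraic numbers with small Galois group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an asymptotic formula for the number of monic integer polynomials of degree $n$ and bounded height with Galois group $G$, for all sufficiently large $n$ and all transitive groups $G \leq S_n$ of order at most $n^{5/4}$. In particular, we count the polynomials of large degree which define a Galois extension of $\Q$. We also count algebraic numbers of bounded Weil height with Galois group $G$. Here the leading constant is a sum of Schanuel constants, and we show that this description fails for some groups of order less than $n^2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The problem of counting integer polynomials according to their Galois group goes back to van der Waerden \cite{vdW}. For a transitive group $G \leq S_n$, let $E(G,B)$ be the number of monic irreducible $f \in \Z[t]$ of degree $n$, with coefficients in $[-B,B]$, whose Galois group is conjugate to $G$. Van der Waerden's conjecture that $E(G,B) \ll B^{n-1}$ for $G \neq S_n$ was proved by Bhargava \cite{Bh}, after work of many authors (see e.g.\ \cite{Di}, \cite{CD}). Much less is known about the true size of $E(G,B)$. This is so even for the smallest transitive groups, the regular ones, which correspond to \emph{Galois polynomials}: irreducible polynomials whose splitting field is generated by a single root. For regular $G$, Bhargava obtains $E(G,B) \ll B^{3n/11+1.164}$, and $E(G,B) \ll B^2$ when $n$ is prime. Lemke Oliver and Thorne \cite{LOT} show that each number field accounts for $O(B^{1+\varepsilon})$ polynomials. Together with Lemke Oliver's bound \cite{LO} for the number of Galois fields, this lowers the exponent for regular groups to $O(\sqrt{n})$. We know of no asymptotic formula for $E(G,B)$ for a regular group of degree $n \geq 3$.

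In this paper, we prove such a formula for every transitive group of large degree $n$ and order at most $n^{5/4}$. This covers all regular groups and all dihedral groups of large degree. We sum over number fields, as in the work of Schmidt \cite{Schm} and Widmer \cite{Wi} on points of fixed degree and as in \cite{LOT} and \cite{Bh}. The difficulty is that the discriminant of the field may be as large as $B^{2n-2}$, and the fields in this range can far outnumber the polynomials that we expect to find. We show that a large discriminant forces the roots to satisfy algebraic relations of small height. By Galois symmetry, a few of these relations confine the roots to a variety whose dimension is bounded independently of $n$. We then iterate the determinant method of Heath-Brown \cite{HB} and Broberg \cite{Br}, in the way that Ellenberg, Lawrence and Venkatesh \cite{ELV} do for varieties all of whose subvarieties have large degree.

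\subsection{Results}

Denote by $\cF(G)$ the set of subfields $K \subset \CC$ of degree $n$ over $\Q$ for which the Galois group of the normal closure, acting on the $n$ embeddings of $K$, is conjugate to $G$. If $\cF(G)$ is empty, then there is nothing to count.

\begin{theorem} \label{mainthm}
There is an absolute constant $n_0$ with the following property. Let $n \geq n_0$, and let $G \leq S_n$ be a transitive group with $|G| \leq n^{5/4}$ and $\cF(G) \neq \emptyset$. Let $u$ be the largest unit rank of a field in $\cF(G)$. Then, for $B \geq 2$, we have
$$
E(G,B) = c(G) B (\log B)^{u} + O\big(B (\log B)^{u-1}\big),
$$
where $c(G)$ is the positive constant given by the convergent series
$$
c(G) = \frac{1}{n \cdot u!} \sum_{\substack{K \in \cF(G) \\ u_K = u}} \frac{2^{r_K}(2\pi)^{s_K}}{|\Delta_K|^{1/2}}.
$$
Here $(r_K,s_K)$, $u_K$ and $\Delta_K$ are the signature, unit rank and discriminant of $K$.
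\end{theorem}

\begin{note}
With the main term written as a sum of volumes, the error term saves a power of $B$ (see Theorem \ref{powerthm}).
\end{note}

Totally real Galois fields exist in every degree, so summing over the regular subgroups of $S_n$ up to conjugacy gives the following.

\begin{corollary}
For $n \geq n_0$, the number of monic Galois polynomials in $\Z[t]$ of degree $n$ with coefficients in $[-B,B]$ is asymptotic to
$$
\frac{2^n}{n!} \Big( \sum_{K} \Delta_K^{-1/2} \Big) B (\log B)^{n-1}
$$
as $B \to \infty$, where $K$ runs over the totally real Galois number fields of degree $n$.
\end{corollary}

The method also applies without the integrality condition. Algebraic numbers of bounded height were counted in a fixed field by Schanuel \cite{Scha}, and in a fixed degree by Masser and Vaaler \cite{MV}. Let $H$ be the absolute multiplicative Weil height, and let $N(G,B)$ be the number of $\alpha \in \CC$ with $\Q(\alpha) \in \cF(G)$ and $H(\alpha)^n \leq B$.

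\begin{theorem} \label{numthm}
Under the hypotheses of Theorem \ref{mainthm}, we have
$$
N(G,B) \sim \Big( \sum_{K \in \cF(G)} S_K \Big) B^2
$$
as $B \to \infty$, where $S_K$ is Schanuel's constant \eqref{schaneq} and the series converges.
\end{theorem}

Along the way, we find that very few fields occur at all.

\begin{theorem} \label{fieldthm}
Let $\varepsilon > 0$, let $n$ be sufficiently large in terms of $\varepsilon$, and let $G \leq S_n$ be transitive with $|G| \leq n^{5/4}$. Then only $O(B^{\varepsilon})$ fields in $\cF(G)$ have a generator $\alpha$ with $H(\alpha)^n \leq B$.
\end{theorem}

\begin{remark}
The constant $n_0$ is very large, and we do not compute it. Our results say nothing about small degrees, such as the case of cyclic cubics. Some lower bound on $n$ is needed in Theorem \ref{mainthm}, and the exponent $5/4$ cannot be replaced by $2$ in Theorem \ref{numthm} (see Section \ref{sectionC}).
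\end{remark}

\subsection*{Conventions}

\subsubsection*{Algebra}
Except in Section \ref{sectionC}, $G \leq S_n$ is a transitive group of order $N \leq n^{5/4}$. We set
$$
\theta = n^{-7/20}, \qquad \rho = n^{1/3},
$$
so that $\theta\rho = n^{-1/60}$. We always assume that $n$ exceeds a suitable absolute constant. In particular, we assume that $\theta \leq 1/20$ and $\theta \rho \leq 1/8$. Implied constants may depend on $n$ and on any subscripts, but never on a number field. For $\Q$-subspaces $U,V$ of a field $E$, we write $UV$ for the span of the products $xy$ with $x \in U$ and $y \in V$. We write $\Stab(U) = \{x \in E : xU \subset U\}$.

\subsubsection*{Geometry}
The degree of a closed subset of projective space is the sum of the degrees of its geometric irreducible components. For an ample line bundle $\cL$ and an integral projective scheme $Y$ of dimension $\delta$, we write $\deg_{\cL} Y = (\cL^{\delta} \cdot Y)$.

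\subsubsection*{Number theory}
The root discriminant of a number field $E$ is $\rd(E) = |\Delta_E|^{1/[E:\Q]}$. We recall that
\begin{equation} \label{rdeq}
\rd(E) \leq \rd(EE') \leq \rd(E)\rd(E').
\end{equation}
For $f \in \CC[t]$ of degree $n$, we write $|f|$ for the largest modulus of a coefficient and $M(f)$ for the Mahler measure. Then
\begin{equation} \label{mahlereq}
2^{-n}|f| \leq M(f) \leq \sqrt{n+1}\,|f|.
\end{equation}
If $f$ is the minimal polynomial of $\alpha$ over $\Z$, then $M(f) = H(\alpha)^n$. We always take $B \geq 2$.

\section{Background}

\subsection{Number fields}

We require the following bound of Lemke Oliver.

\begin{theorem}[\cite{LO}] \label{lothm}
Let $\Gamma$ be a finite group. The number of Galois extensions $L/\Q$ with group $\Gamma$ and $|\Delta_L| \leq Y$ is $O_{\Gamma}\big(Y^{6/\sqrt{|\Gamma|}}\big)$.
\end{theorem}

\begin{lemma} \label{fieldlem}
For $Y \geq 1$, there are $O(Y^{\theta})$ fields $K \in \cF(G)$ with $|\Delta_K| \leq Y$. Hence, for $a > \theta$, we have
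$$
\sum_{\substack{K \in \cF(G) \\ |\Delta_K| > Y}} |\Delta_K|^{-a} \ll_a Y^{\theta - a}.
$$
\end{lemma}

\begin{proof}
Let $L$ be the normal closure of $K$, and set $s = [L:K] \leq n^{1/4}$. A proper extension at least doubles the degree, so $L$ is the compositum of at most $t = 1 + \log_2 s$ conjugates of $K$. By \eqref{rdeq}, we have $|\Delta_L| \leq |\Delta_K|^{st}$. Each $L$ has $O(1)$ subfields. Theorem \ref{lothm} therefore gives the first claim with the exponent
$$
\frac{6st}{\sqrt{sn}} \leq 6t n^{-3/8},
$$
which is at most $\theta$ for large $n$. The second claim follows by dyadic summation.
\end{proof}

\begin{lemma} \label{ideallem}
Let $K$ be a number field of degree $n$, and let $0 < \eta < 1/2$. For $y > 0$, the number of non-zero ideals of $\cO_K$ of norm at most $y$ is $O_{\eta}(|\Delta_K|^{\eta} y)$.
\end{lemma}

\begin{proof}
We may take $y \geq 1$. The number in question is at most $e$ times
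$$
\sum_{\mathfrak{b}} e^{-\mathrm{N}\mathfrak{b}/y} = \frac{1}{2\pi i}\int_{\operatorname{Re} z = 2} \zeta_K(z)\Gamma(z)y^z \, dz.
$$
The convexity bound gives $(z-1)\zeta_K(z) \ll_{\eta} |\Delta_K|^{\eta}(1+|z|)^{n+1}$ for $1-\eta \leq \operatorname{Re} z \leq 2$. Moving the contour to $\operatorname{Re} z = 1-\eta$ proves the lemma.
\end{proof}

\begin{theorem}[\cite{Scha}] \label{schanthm}
Let $K$ be a number field. The number of $\alpha \in K$ with $H(\alpha)^{[K:\Q]} \leq B$ is asymptotic to $S_K B^2$ as $B \to \infty$, where
\begin{equation} \label{schaneq}
S_K = \frac{2^{u_K} h_K R_K}{w_K \zeta_K(2)} \Big( \frac{2^{r_K}(2\pi)^{s_K}}{|\Delta_K|^{1/2}} \Big)^2.
\end{equation}
Here $h_K$, $R_K$ and $w_K$ are the class number, the regulator and the number of roots of unity of $K$.
\end{theorem}

\subsection{Products of subspaces}

The following linear analogue of Kneser's addition theorem is due to Hou, Leung and Xiang.

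\begin{theorem}[\cite{HLX}] \label{kneserthm}
Let $U$ and $V$ be non-zero $\Q$-subspaces of a number field. Then
$$
\dim UV \geq \dim U + \dim V - \dim \Stab(UV).
$$
\end{theorem}

\begin{lemma} \label{spanlem}
Let $E$ be a number field of degree $d$, and let $W \subset E$ be a $\Q$-subspace of dimension $w$.
\begin{enumerate}[label=(\roman*)]
\item If $w > d/2$, then $W^2 = E$.
\item If $W$ contains $1$ and generates $E$ as a field, then $W^j = E$ for all integers $j \geq 2d/w$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $W^2 \neq E$, then $\Tr(\gamma W^2) = 0$ for some $\gamma \in E^*$. Thus $\gamma W$ is orthogonal to $W$ under the trace form, so $w \leq d-w$. This proves (i).

For (ii), suppose that $W^j \neq E$. The subfield $F = \Stab(W^j)$ is contained in $W^j$, so it is proper, and hence $W \not\subset F$. The $F$-vector space $U = FW$ therefore satisfies $\dim U \geq 2\dim F$. We have $U^j = W^j$, and so $F \subset \Stab(U^i) \subset \Stab(U^j) = F$ for $1 \leq i \leq j$. Repeated use of Theorem \ref{kneserthm} gives
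$$
\dim U^j \geq \dim U + (j-1)(\dim U - \dim F) \geq \frac{j+1}{2}\dim U > \frac{jw}{2} \geq d,
$$
which is absurd.
\end{proof}

\subsection{Lattice points and rational points}

We use a special case of a theorem of Barroero and Widmer.

\begin{theorem}[{\cite[Thm.~1.3]{BW}}] \label{bwthm}
Let $\mathcal{Z}$ be a semi-algebraic family of bounded subsets of $\R^n$. Let $Z$ be a member of $\mathcal{Z}$ contained in a ball of radius $R \geq 1$, and let $\Lambda \subset \R^n$ be a lattice whose non-zero vectors have length at least $1$. Then
$$
\#(Z \cap \Lambda) = \frac{\vol Z}{\det \Lambda} + O_{\mathcal{Z}}(R^{n-1}).
$$
\end{theorem}

Next, we state the determinant method in the form given by Broberg (see also \cite[\S3]{ELV}). It is essential for us that the constants do not depend on the equations of the variety.

\begin{theorem}[{\cite[Thm.~1]{Br}}] \label{detthm}
Let $Y \subset \PP^M_{\Q}$ be a geometrically integral closed subscheme of dimension $\delta \geq 1$ and degree $d$, and let $\eta > 0$. The points of $Y(\Q)$ of height at most $B$ lie on
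$$
O_{M,d,\eta}\big(B^{(\delta+1)d^{-1/\delta}+\eta}\big)
$$
hypersurfaces over $\Q$ of degree $O_{M,d,\eta}(1)$, none of which contains $Y$.
\end{theorem}

Finally, we need a bound of Clark and Pollack for torsion on elliptic curves. They prove it with any exponent greater than $5/2$ in place of $3$.

\begin{theorem}[\cite{CP}] \label{torsthm}
There is an absolute constant $c$ such that, for every elliptic curve $J$ over a number field $F$ with $j(J) \in \Q$, we have $\#J(F)_{\mathrm{tors}} \leq c\,[F:\Q]^3$.
\end{theorem}

\section{The quotient variety} \label{sectionQ}

In this section we study the projective variety $X = (\PP^1_{\Q})^n/G$. There are finite morphisms
$$
(\PP^1)^n \xrightarrow{\ q\ } X \xrightarrow{\ \nu\ } (\PP^1)^n/S_n = \PP^n,
$$
whose composition sends an $n$-tuple to the binary form with those roots. The line bundle $\cL = \nu^*\cO(1)$ is ample, and $q^*\cL = \cO(1,\dots,1)$. We fix an embedding $X \subset \PP^M$ given by a power $\cL^{\otimes a}$.

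Let $X^{\circ} \subset X$ be the image of the open subset of $\mathbb{A}^n$ on which the coordinates are distinct. The morphism $q$ is a $G$-torsor over $X^{\circ}$.

\begin{mydef}
A point $x \in X^{\circ}(\Q)$ is \emph{full} if $\Gal(\overline{\Q}/\Q)$ acts transitively on the geometric fibre of $q$ over $x$. More generally, an integral closed subscheme $Y \subset X$ is \emph{full} if it is geometrically integral, it meets $X^{\circ}$, and the fibre of $q$ over its generic point is the spectrum of a field.
\end{mydef}

\begin{note} \label{pointnote}
Suppose that $\Q(\alpha) \in \cF(G)$. We may list the conjugates of $\alpha$ as a tuple $\boldsymbol{\alpha} = (\alpha_1,\dots,\alpha_n)$ in such a way that the Galois group permutes the indices exactly by the elements of $G$. The Galois orbit of $\boldsymbol{\alpha}$ is then its $G$-orbit, so $q(\boldsymbol{\alpha})$ is a full point. This point determines $\alpha$ up to conjugacy. By \eqref{mahlereq}, its image in $\PP^n$ has height at most $2^nH(\alpha)^n$.
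\end{note}

\subsection{Geometry}

Our aim is to show that full subvarieties of positive dimension have large degree.

\begin{lemma} \label{smoothlem}
Let $Y \subset X$ be an integral closed subscheme whose smooth locus contains a full point. Then $Y$ is full.
\end{lemma}

\begin{proof}
Since $Y$ has a smooth rational point, it is geometrically integral. Let $U$ be the smooth locus of $Y \cap X^{\circ}$. Every connected component of the finite \'etale cover $q^{-1}(U)$ surjects onto $U$, and the fibre over the full point is connected. Thus $q^{-1}(U)$ is connected. It is also smooth, hence integral.
\end{proof}

\begin{lemma} \label{bertinilem}
Every full $Y \subset X$ of positive dimension contains a full curve $\Gamma$ with $\deg_{\cL}\Gamma = \deg_{\cL} Y$.
\end{lemma}

\begin{proof}
We use induction on $\delta = \dim Y$, and we may suppose that $\delta \geq 2$. Let $U$ be the smooth locus of $Y \cap X^{\circ}$. Then $q^{-1}(U)$ is smooth and integral, so its geometric components $V_1,\dots,V_c$ are disjoint and are permuted transitively by $\Gal(\overline{\Q}/\Q)$.

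The maps from $U_{\overline{\Q}},V_1,\dots,V_c$ to $\PP^n$ are quasi-finite. By Bertini's theorem \cite[Thm.~6.3]{Jo}, there is a hyperplane $\Pi \subset \PP^n$ over $\Q$ whose preimage in each of these varieties is smooth and irreducible of dimension $\delta-1$. We may also arrange that $(Y \setminus U) \cap \nu^{-1}(\Pi)$ has dimension at most $\delta-2$. The divisor cut out on $Y$ by $\nu^{-1}(\Pi)$ is then the closure $Y'$ of $U \cap \nu^{-1}(\Pi)$, taken with multiplicity one. Hence $Y'$ is geometrically integral and $\deg_{\cL}Y' = \deg_{\cL}Y$.

The scheme $q^{-1}(U \cap Y')$ has exactly one geometric component in each $V_i$. These components are permuted transitively by $\Gal(\overline{\Q}/\Q)$, so $Y'$ is full. We conclude by applying the induction hypothesis to $Y'$.
\end{proof}

\begin{proposition} \label{degprop}
Let $D \geq 1$, and let $n$ be sufficiently large in terms of $D$. Then every full $Y \subset X$ of positive dimension satisfies $\deg_{\cL}Y > D$.
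\end{proposition}

\begin{proof}
Suppose not. By Lemma \ref{bertinilem}, there is a full curve $\Gamma$ with $\deg_{\cL}\Gamma \leq D$. Let $\mathcal{E}$ be the field whose spectrum is the generic fibre of $q$ over $\Gamma$. It is Galois over $\Q(\Gamma)$ with group $G$. It is generated over $\Q$ by the coordinate functions $x_1,\dots,x_n$, which $G$ permutes transitively.

Let $F$ be the algebraic closure of $\Q$ in $\mathcal{E}$, and let $C$ be the smooth projective curve over $F$ with function field $\mathcal{E}$. As $\Gamma$ is geometrically integral, we have $F^G = \Q$. Thus $F/\Q$ is Galois and $G \to \Gal(F/\Q)$ is surjective. Its kernel $G_0$ has order $N/[F:\Q]$ and acts faithfully on $C$ by $F$-automorphisms.

By transitivity, the $x_i$ are all non-constant, and they have a common degree $e = [\mathcal{E}:F(x_i)]$. The map $C \to \Gamma_F$ has degree $|G_0|$. Pulling back $\cL$, we get $ne = |G_0|\deg_{\cL}\Gamma$, whence
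\begin{equation} \label{degeq}
|G_0| \geq \frac{ne}{D}, \qquad e\,[F:\Q] = \frac{N}{n}\deg_{\cL}\Gamma \leq Dn^{1/4}.
\end{equation}
We now consider the genus $g$ of $C$.

First, suppose that $g \geq 2$. Adjoining coordinates to $F(x_1)$ one at a time, we see that $\mathcal{E}$ is generated over $F$ by at most $t = 1+\log_2 e$ of the $x_i$. Under the Segre embedding, they map $C$ birationally onto a curve of degree at most $et$, so $g \leq (et)^2$. Hurwitz's bound $|G_0| \leq 84(g-1)$ and \eqref{degeq} give
$$
n \leq 84Det^2 \leq 84D^2n^{1/4}\big(1+\log_2(Dn^{1/4})\big)^2,
$$
which is false for large $n$.

Next, suppose that $g = 1$, and let $J$ be the Jacobian of $C$. Every element of $\Gal(F/\Q)$ extends to an automorphism of $\mathcal{E}$. Hence $C$ is isomorphic to each of its conjugates, and $j(J) \in \Q$. A subgroup of index at most $6$ in $G_0$ acts by translations, and so it embeds in $J(F)_{\mathrm{tors}}$. By Theorem \ref{torsthm}, we have
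\begin{equation} \label{auteq}
|G_0| \leq c'\,[F:\Q]^3
\end{equation}
for an absolute constant $c'$.

Finally, suppose that $g = 0$. Then $G_0$ embeds in $\PGL_2(F')$ for some field $F'$ with $[F':F] \leq 2$. Either $|G_0| \leq 60$, or $G_0$ is cyclic or dihedral and contains an element of order $m \geq |G_0|/2$. In the latter case, $F'$ contains $\zeta+\zeta^{-1}$ for a primitive $m$th root of unity $\zeta$. Thus $\sqrt{m/2} \leq \varphi(m) \leq 4[F:\Q]$, and \eqref{auteq} holds again after enlarging $c'$.

For $g \leq 1$, combining \eqref{degeq} and \eqref{auteq} gives $n \leq c'D^4n^{3/4}$, which is also false for large $n$.
\end{proof}

\subsection{Rational points}

\begin{proposition} \label{pointprop}
Let $\varepsilon > 0$, and let $n$ be sufficiently large in terms of $\varepsilon$. Let $Y \subset X$ be a closed subset defined over $\Q$, of dimension at most $37$ and of degree at most $d$ in $\PP^M$. Then the number of full points $x \in Y$ for which $\nu(x)$ has height at most $B$ is $O_{d,\varepsilon}(B^{\varepsilon/2})$.
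\end{proposition}

\begin{proof}
Choose $D \geq 1$ with $38D^{-1/37} \leq \varepsilon/200$, and take $n$ large enough for Proposition \ref{degprop}. We prove by induction on $\delta \leq 37$ that, for all $d$, the count is $O_{d,\varepsilon}(B^{\delta\varepsilon/100})$ whenever $\dim Y \leq \delta$. The case $\delta = 0$ is trivial. For $\delta \geq 1$, we may assume that $Y$ is integral of dimension $\delta$.

The singular locus of $Y$ has smaller dimension and degree $O_d(1)$. If it contains every full point of $Y$, then we are done by induction. Otherwise, $Y$ is full by Lemma \ref{smoothlem}, and its degree in $\PP^M$ is $a^{\delta}\deg_{\cL}Y > a^{\delta}D$.

The points to be counted have height $O(B^a)$ in $\PP^M$. Applying Theorem \ref{detthm} with $\eta = \varepsilon/(200a)$, we cover them by
$$
\ll_{d,\varepsilon} (B^a)^{(\delta+1)a^{-1}D^{-1/\delta}+\eta} \leq B^{\varepsilon/100}
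$$
hypersurfaces. Each of these meets $Y$ in a closed subset of dimension less than $\delta$ and degree $O_{d,\varepsilon}(1)$. The induction hypothesis completes the proof.
\end{proof}

\section{Heights and boxes}

In this section we bound the number of elements of bounded height in a number field, with a saving in the discriminant.

\subsection{Definitions}

\begin{mydef}
Let $E$ be a number field of degree $d$. A \emph{box} in $E$ is given by a fractional ideal $\mathfrak{a}$ and positive real numbers $b_{\sigma} = b_{\overline{\sigma}}$, indexed by the embeddings $\sigma: E \to \CC$. We identify the box with the set
$$
\fB = \{x \in \mathfrak{a} : |\sigma(x)| \leq b_{\sigma} \textrm{ for all } \sigma\},
$$
and we define its \emph{size} to be
$$
R = \Big(\frac{1}{\mathrm{N}\mathfrak{a}}\prod_{\sigma} b_{\sigma}\Big)^{1/d}.
$$
\end{mydef}

We multiply boxes by multiplying their ideals and their numbers $b_{\sigma}$. The size is multiplicative, and $\fB\fB'$ contains $xx'$ whenever $x \in \fB$ and $x' \in \fB'$. Dilating a box, i.e.\ multiplying every $b_{\sigma}$ by some $\lambda > 0$, multiplies its size by $\lambda$.

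\begin{mydef}
For $\alpha \in E$, we denote by $\fB(\alpha)$ the box with $\mathfrak{a} = \cO_E + \alpha\cO_E$ and $b_{\sigma} = \max\{1,|\sigma(\alpha)|\}$. It contains $1$ and $\alpha$, and its size is $H(\alpha)$.
\end{mydef}

The third part of the next lemma rests on multiplying short vectors, a device used for rings of integers in \cite{BSTTTZ} and \cite{Ve}.

\begin{lemma} \label{boxlem}
Let $\fB$ be a box of size $R \geq 1$ in a number field $E$ of degree $d$.
\begin{enumerate}[label=(\roman*)]
\item For every $\Q$-subspace $W \subset E$, we have $\#(\fB \cap W) \leq (3R)^{\dim W}$.
\item If $\fB$ spans $E$ over $\Q$, then $\rd(E) \leq dR^2$.
\item We have $\#\fB \ll_d R^{d/2} + R^d|\Delta_E|^{-1/8}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define a norm on $E \otimes \R$ by $\|x\| = R\max_{\sigma}|\sigma(x)|/b_{\sigma}$, so that $\fB$ consists of the $x \in \mathfrak{a}$ with $\|x\| \leq R$. For non-zero $x \in \mathfrak{a}$, we have
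$$
\mathrm{N}\mathfrak{a} \leq \prod_{\sigma}|\sigma(x)| \leq \|x\|^d \,\mathrm{N}\mathfrak{a},
$$
and so $\|x\| \geq 1$. The open balls of radius $1/2$ in $W \otimes \R$ about the points of $\fB \cap W$ are therefore disjoint. Comparing volumes gives (i).

For (ii), take a basis $x_1,\dots,x_d$ of $E$ in $\fB$. By Hadamard's inequality,
$$
|\Delta_E|^{1/2}\,\mathrm{N}\mathfrak{a} \leq |\det(\sigma(x_i))| \leq d^{d/2}\prod_{\sigma}b_{\sigma} = d^{d/2}R^d\,\mathrm{N}\mathfrak{a}.
$$

For (iii), let $1 \leq \lambda_1 \leq \dots \leq \lambda_d$ be the successive minima of $\mathfrak{a}$ for the norm $\|\cdot\|$, and set $j = \lfloor d/2 \rfloor+1$. The dilate of $\fB$ of size $\lambda_j$ contains $j$ linearly independent elements. Its square spans $E$ by Lemma \ref{spanlem}(i), so (ii) gives $\rd(E) \leq d\lambda_j^4$. Set $\mu = \max\{1,R\rd(E)^{-1/4}\}$, and note that $\mu \leq R$. The standard bound for lattice points in terms of successive minima now gives
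\[
\#\fB \ll_d \prod_{i=1}^d\max\{1,R/\lambda_i\} \ll_d R^{j-1}\mu^{d-j+1} \leq (R\mu)^{d/2}. \qedhere
\]
\end{proof}

\subsection{Counting in a single field}

\begin{proposition} \label{upperprop}
Let $K$ be a number field of degree $n$. Then
\begin{enumerate}[label=(\roman*)]
\item $\#\{\alpha \in \cO_K : H(\alpha)^n \leq B\} \ll (\log B)^n\big(B^{1/2}+B|\Delta_K|^{-1/8}\big)$;
\item $\#\{\alpha \in K : H(\alpha)^n \leq B\} \ll |\Delta_K|^{\theta}\big(B^{3/2}+B^2|\Delta_K|^{-1/8}\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Round each number $b_{\sigma}$ of the box $\fB(\alpha)$ up to a power of $2$. We find that $\alpha$ lies in a box with $\mathfrak{a} = \mathfrak{b}^{-1}$ and $b_{\sigma} = 2^{k_{\sigma}}$, where $\mathfrak{b}$ is an integral ideal, the $k_{\sigma}$ are non-negative integers and
$$
\mathrm{N}\mathfrak{b} \cdot \prod_{\sigma}2^{k_{\sigma}} \leq 2^nB.
$$
By Lemma \ref{boxlem}(iii), each such box has $O(B^{1/2}+B|\Delta_K|^{-1/8})$ elements.

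For (i), we have $\mathfrak{b} = \cO_K$, so there are $O((\log B)^n)$ boxes. For (ii), Lemma \ref{ideallem} shows that the number of boxes is
\[
\ll |\Delta_K|^{\theta}B\sum_{(k_{\sigma})}\prod_{\sigma}2^{-k_{\sigma}} \ll |\Delta_K|^{\theta}B. \qedhere
\]
\end{proof}

\section{Fields of large discriminant}

In this section we prove the following result, from which we deduce Theorem \ref{fieldthm}.

\begin{theorem} \label{largethm}
Let $\varepsilon > 0$, and let $n$ be sufficiently large in terms of $\varepsilon$. Then there are $O_{\varepsilon}(B^{\varepsilon})$ algebraic numbers $\alpha$ satisfying
\begin{equation} \label{largeeq}
\Q(\alpha) \in \cF(G), \qquad H(\alpha)^n \leq B, \qquad |\Delta_{\Q(\alpha)}| > B^{\rho}.
\end{equation}
\end{theorem}

\subsection{Strategy}

Suppose that the monomials of low degree in a few conjugates of $\alpha$ span a large subspace. Then a small power of this subspace is a field, and that field has small discriminant. Under \eqref{largeeq}, the span must therefore be small, and the pigeonhole principle yields a relation with small coefficients. We record only $O(\log n)$ such relations. Their translates under $G$ cut out a variety of dimension at most $37$, to which Proposition \ref{pointprop} applies.

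We set
$$
T = B^{1/n}, \quad r = 38, \quad k = \lceil n^{1/40} \rceil, \quad m = (k+1)^r, \quad A = T^{rk+1}.
$$
By Northcott's theorem, we may assume that $T \geq \max\{N,3m\}$. For each $\alpha$ satisfying \eqref{largeeq}, we fix a tuple $\boldsymbol{\alpha} = (\alpha_1,\dots,\alpha_n)$ as in Note \ref{pointnote}. We then have $H(\alpha_i) \leq T$ and $\rd(\Q(\alpha_i)) > T^{\rho}$ for all $i$.

\subsection{Relations between conjugates}

\begin{mydef}
A polynomial with integer coefficients is \emph{small} if it has degree at most $k$ in each variable and its coefficients lie in $[-A,A]$. A set $I \subset \{1,\dots,n\}$ is \emph{free} for $\boldsymbol{\alpha}$ if no non-zero small polynomial in the variables $(x_i)_{i \in I}$ vanishes at $\boldsymbol{\alpha}$.
\end{mydef}

Subsets of free sets are free. Since $k < n$, every singleton is free.

\begin{lemma} \label{rellem}
If $\alpha$ satisfies \eqref{largeeq}, then no set of $r$ indices is free for $\boldsymbol{\alpha}$.
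\end{lemma}

\begin{proof}
Let $|I| = r$, and let $E = \Q(\alpha_i : i \in I)$, a field of degree $d \leq N$. Consider the $m$ monomials $\prod_{i \in I}\alpha_i^{e_i}$ with $0 \leq e_i \leq k$. They lie in the box $\fB = \prod_{i \in I}\fB(\alpha_i)^k$ of $E$, whose size is between $1$ and $T^{rk}$. Let $W$ be their span over $\Q$, and let $w = \dim W$.

Set $j = \lceil 2d/w \rceil$, so that $j \leq 3N/w$. By Lemma \ref{spanlem}(ii), the box $\fB^j$ spans $E$. From \eqref{rdeq} and Lemma \ref{boxlem}(ii), we obtain
$$
T^{\rho} < \rd(E) \leq NT^{2rkj} \leq T^{3rkj}.
$$
It follows that
$$
w \leq \frac{9rkN}{\rho} \leq 9rkn^{11/12}.
$$
On the other hand, $m \geq k^{38} \geq kn^{37/40}$. Since $37/40 > 11/12$ and $n$ is large, we have $w \leq m/2$.

Now form the linear combinations of our $m$ monomials with integer coefficients in $[0,A]$. There are more than $A^m$ choices of coefficients. The resulting elements lie in $W$ and in a dilate of $\fB$ of size at most $mAT^{rk} = mA^2/T$. By Lemma \ref{boxlem}(i), the number of distinct elements is at most
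$$
(3mA^2/T)^w \leq A^{2w} \leq A^m.
$$
Two of the combinations are therefore equal. Their difference is a non-zero small polynomial which vanishes at $\boldsymbol{\alpha}$.
\end{proof}

\subsection{Reduction of the dimension}

\begin{proposition} \label{coverprop}
Let $\varepsilon > 0$, and let $n$ be sufficiently large in terms of $\varepsilon$. The points $q(\boldsymbol{\alpha})$, for $\alpha$ satisfying \eqref{largeeq}, lie in a union of $O(B^{\varepsilon/2})$ closed subsets of $X$. Each of these is defined over $\Q$, has dimension at most $37$ and has degree $O(1)$.
\end{proposition}

\begin{proof}
Fix a generating set $\Sigma$ of $G$ with $|\Sigma| \leq \log_2 N$. Given $\boldsymbol{\alpha}$, choose a maximal free set $I$. By Lemma \ref{rellem}, we have $1 \leq |I| \leq 37$. Set
$$
J = \bigcup_{g \in \Sigma}g(I) \setminus I.
$$
For each $j \in J$, the maximality of $I$ gives a non-zero small polynomial $P_j((x_i)_{i \in I},x_j)$ which vanishes at $\boldsymbol{\alpha}$. Its coefficients with respect to $x_j$ are small polynomials in $(x_i)_{i \in I}$, not all zero. As $I$ is free, the one-variable polynomial $P_j((\alpha_i)_{i \in I},t)$ is non-zero.

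Each $P_j$ has at most $m$ coefficients, and $|J| \leq 37\log_2 N$. The number of possibilities for the data $(I,(P_j)_{j \in J})$ is therefore $O(B^{\xi})$, where
$$
\xi = \frac{37m(rk+1)\log_2 N}{n}.
$$
This is at most an absolute constant times $n^{-1/40}\log n$, so $\xi \leq \varepsilon/2$ for large $n$.

Now fix the data. Let $Z \subset \mathbb{A}^n$ be the set of points $x$ with the following property: for all $h \in G$ and $j \in J$, the polynomial
$$
P_j\big((x_{h(i)})_{i \in I},t\big)
$$
is non-zero and has $t = x_{h(j)}$ as a root. Every $h \in G$ is induced on $\boldsymbol{\alpha}$ by a Galois automorphism, and the $P_j$ have rational coefficients. Hence $Z$ contains each $\boldsymbol{\alpha}$ giving rise to these data.

We claim that the projection $Z \to \mathbb{A}^I$ has finite fibres. For $x \in Z$, the coordinates indexed by $h(I)$ determine those indexed by $h(J)$ up to finitely many choices. They therefore determine those indexed by $hg(I) \subset h(I \cup J)$ up to finitely many choices, for every $g \in \Sigma$. Each element of the finite group $G$ is a product of elements of $\Sigma$. By transitivity, the sets $h(I)$ cover $\{1,\dots,n\}$. The claim follows, and so $\dim Z \leq 37$.

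The set $Z$ is defined over $\Q$. It is open in the common zero locus of $O(1)$ polynomials of degree $O(1)$, so its closure is a union of irreducible components of that locus. By B\'ezout's inequality, this closure has degree $O(1)$. The same then holds for the closure of $Z$ in $(\PP^1)^n$ and for its image under the fixed finite morphism $q$. These images are the required subsets of $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{largethm}]
By Note \ref{pointnote}, each $q(\boldsymbol{\alpha})$ is a full point whose image in $\PP^n$ has height at most $2^nB$, and at most $n$ numbers $\alpha$ give the same point. By Proposition \ref{pointprop}, each of the $O(B^{\varepsilon/2})$ subsets in Proposition \ref{coverprop} contains $O_{\varepsilon}(B^{\varepsilon/2})$ such points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fieldthm}]
By Lemma \ref{fieldlem}, there are $O(B^{\theta\rho})$ fields in $\cF(G)$ with $|\Delta_K| \leq B^{\rho}$, and $\theta\rho = n^{-1/60} \leq \varepsilon$ for large $n$. Theorem \ref{largethm} bounds the number of remaining fields.
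\end{proof}

From now on, we take $n \geq n_0$, where $n_0$ is an absolute constant large enough for Theorem \ref{largethm} to hold with $\varepsilon = 1/2$.

\section{Monic polynomials}

In this section we prove Theorem \ref{mainthm}.

\subsection{Summation over fields}

\begin{mydef}
Let $K$ be a number field of degree $n$. We give $K \otimes \R = \R^{r_K} \times \CC^{s_K}$ the product of Lebesgue measure on each real factor and twice Lebesgue measure on each complex factor. Then $\cO_K$ has covolume $|\Delta_K|^{1/2}$. For $x \in K \otimes \R$, let $\chi_x(t) = \prod_{\sigma}(t-\sigma(x))$ be its characteristic polynomial. We set
$$
\Omega_K(B) = \{x \in K \otimes \R : |\chi_x| \leq B\}, \qquad V_K(B) = \vol \Omega_K(B).
$$
We denote by $E_K(B)$ the number of $\alpha \in \cO_K \cap \Omega_K(B)$ with $\Q(\alpha) = K$.
\end{mydef}

The volume $V_K(B)$ depends only on $B$ and the signature of $K$. Since each polynomial has $n$ roots, we have
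\begin{equation} \label{sumeq}
E(G,B) = \frac{1}{n}\sum_{K \in \cF(G)}E_K(B).
\end{equation}

\begin{lemma} \label{latlem}
For every number field $K$ of degree $n$, we have $V_K(B) \ll B(\log B)^n$ and
$$
E_K(B) = \frac{V_K(B)}{|\Delta_K|^{1/2}} + O\big(B^{1-1/n}(\log B)^n\big).
$$
\end{lemma}

\begin{proof}
For $x \in \Omega_K(B)$, let $k_{\sigma}$ be the least non-negative integer with $|\sigma(x)| \leq 2^{k_{\sigma}}$. Set $R = (\prod_{\sigma}2^{k_{\sigma}})^{1/n}$. By \eqref{mahlereq}, we have $1 \leq R \ll B^{1/n}$. The values of $(k_{\sigma})$ thus partition $\Omega_K(B)$ into $O((\log B)^n)$ pieces, each of volume $O(B)$. This gives the bound for $V_K(B)$.

Fix a piece, and multiply each coordinate $\sigma(x)$ by $R2^{-k_{\sigma}}$. This map preserves volume and sends the piece into a ball of radius $O(R)$. For each signature, the images belong to a single semi-algebraic family. The map also preserves $\prod_{\sigma}|\sigma(x)|$, so it sends $\cO_K$ to a lattice whose non-zero vectors have length at least $1$. By Theorem \ref{bwthm}, the number of points of $\cO_K$ in the piece equals its volume divided by $|\Delta_K|^{1/2}$, up to an error of $O(R^{n-1})$.

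It remains to discard the elements of the $O(1)$ proper subfields of $K$. By Lemma \ref{boxlem}(i), each piece contains $O(R^{n/2})$ of these.
\end{proof}

\begin{theorem} \label{powerthm}
We have
$$
E(G,B) = \frac{1}{n}\sum_{K \in \cF(G)}\frac{V_K(B)}{|\Delta_K|^{1/2}} + O\big(B^{1-\frac{1}{2n}}\big),
$$
and the series converges.
\end{theorem}

\begin{proof}
Convergence follows from Lemma \ref{fieldlem}. Set $B_1 = \sqrt{n+1}\,B$, so that every root counted in \eqref{sumeq} satisfies $H(\alpha)^n \leq B_1$. We split the sum \eqref{sumeq} at $|\Delta_K| = B^{8/n}$ and at $|\Delta_K| = B_1^{\rho}$, recalling that $\theta \leq 1/20$ and $\theta\rho \leq 1/8$.

For $|\Delta_K| \leq B^{8/n}$, we use Lemma \ref{latlem}. By Lemma \ref{fieldlem}, the total error is
$$
\ll B^{\frac{8\theta}{n}+1-\frac{1}{n}}(\log B)^n \ll B^{1-\frac{3}{5n}}(\log B)^n.
$$
Extending the sum of the main terms to all of $\cF(G)$ introduces an error of $O(B^{1+8(\theta-1/2)/n}(\log B)^n)$, which is smaller.

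For $B^{8/n} < |\Delta_K| \leq B_1^{\rho}$, Proposition \ref{upperprop}(i) and Lemma \ref{fieldlem} give a contribution
$$
\ll \big(B^{\frac{1}{2}+\theta\rho}+B^{1+\frac{8}{n}(\theta-\frac{1}{8})}\big)(\log B)^n \ll \big(B^{\frac{5}{8}}+B^{1-\frac{3}{5n}}\big)(\log B)^n.
$$

Finally, the fields with $|\Delta_K| > B_1^{\rho}$ contribute $O(B^{1/2})$ by Theorem \ref{largethm}.
\end{proof}

\subsection{The leading constant}

\begin{lemma} \label{vollem}
For a number field $K$ of degree $n$ with $u_K \geq 1$, we have
$$
V_K(B) = \frac{2^{r_K}(2\pi)^{s_K}}{u_K!}B(\log B)^{u_K} + O\big(B(\log B)^{u_K-1}\big).
$$
\end{lemma}

\begin{proof}
For each of the $u_K+1$ archimedean places $v$ of $K$, set $n_v = [K_v:\R]$ and $y_v = |x_v|^{n_v}$. The map $x \mapsto (y_v)_v$ pushes our measure forward to $2^{r_K}(2\pi)^{s_K}$ times Lebesgue measure on $\R_{\geq 0}^{u_K+1}$.

By \eqref{mahlereq}, we have $\prod_v\max\{1,y_v\} \ll B$ on $\Omega_K(B)$. Hence the part of $\Omega_K(B)$ on which $|x_v| < n$ for some $v$ has volume $O(B(\log B)^{u_K-1})$.

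Suppose instead that $|x_v| \geq n$ for all $v$. The coefficient of $t^i$ in $\chi_x$ then has modulus at most $\binom{n}{i}n^{-i}\prod_v y_v \leq \prod_v y_v$, with equality for $i = 0$. Thus $|\chi_x| = \prod_v y_v$. The result follows, since the region given by $y_v \geq n^{n_v}$ for all $v$ and $\prod_v y_v \leq B$ has Lebesgue measure
\[
\frac{B(\log B)^{u_K}}{u_K!} + O\big(B(\log B)^{u_K-1}\big). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Insert Lemma \ref{vollem} into Theorem \ref{powerthm}. The series $\sum_{K \in \cF(G)}|\Delta_K|^{-1/2}$ converges, so the error terms and the fields with $u_K < u$ together contribute $O(B(\log B)^{u-1})$. The fields with $u_K = u$ give the stated main term.
\end{proof}

\section{Algebraic numbers}

In this section we prove Theorem \ref{numthm}. Let $N_K(B)$ be the number of $\alpha$ with $\Q(\alpha) = K$ and $H(\alpha)^n \leq B$, so that $N(G,B) = \sum_{K \in \cF(G)}N_K(B)$.

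\begin{proof}[Proof of Theorem \ref{numthm}]
Fix $K \in \cF(G)$. An element of a proper subfield $K' \subset K$ with $H(\alpha)^n \leq B$ satisfies $H(\alpha)^{[K':\Q]} \leq B^{1/2}$. Applying Theorem \ref{schanthm} to $K$ and to its subfields, we get $N_K(B) \sim S_KB^2$. Proposition \ref{upperprop}(ii) then shows that $S_K \ll |\Delta_K|^{\theta-1/8}$. Since $2\theta < 1/8$, the series $\sum_K S_K$ converges by Lemma \ref{fieldlem}.

Let $Y \geq 1$. We use Proposition \ref{upperprop}(ii) and Lemma \ref{fieldlem} for $Y < |\Delta_K| \leq B^{\rho}$, and Theorem \ref{largethm} for $|\Delta_K| > B^{\rho}$. This gives
$$
\sum_{\substack{K \in \cF(G) \\ |\Delta_K| > Y}}N_K(B) \ll B^{\frac{3}{2}+2\theta\rho}+B^2Y^{2\theta-\frac{1}{8}}+B^{\frac{1}{2}} \ll B^{\frac{7}{4}}+B^2Y^{-\frac{1}{40}}.
$$
Only finitely many fields have $|\Delta_K| \leq Y$, so
$$
\limsup_{B \to \infty}\Big|\frac{N(G,B)}{B^2}-\sum_{\substack{K \in \cF(G) \\ |\Delta_K| \leq Y}}S_K\Big| \ll Y^{-\frac{1}{40}}.
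$$
Letting $Y \to \infty$ completes the proof.
\end{proof}

\section{Comparison to other groups} \label{sectionC}

In this section we give two examples in which a family of varying fields contributes at least as much as any fixed field.

\subsection{Small degree}

Let $G = V_4 \leq S_4$ be the regular Klein four-group. As in \cite{CD}, consider the polynomials $t^4+at^2+b^2$ with $|a| \leq B$ and $1 \leq b \leq B^{1/2}$. Such a polynomial is irreducible with Galois group $V_4$ unless one of $a^2-4b^2$, $2b-a$ and $-2b-a$ is a square. These exceptions number $O_{\varepsilon}(B^{1+\varepsilon})$, so $E(V_4,B) \gg B^{3/2}$. The conclusion of Theorem \ref{mainthm} is therefore false for this group.

\subsection{The affine group}

Let $n \geq 3$, and let $G = (\Z/n\Z) \rtimes (\Z/n\Z)^*$, a transitive group of order $n\varphi(n) < n^2$. Take positive integers $a,b \leq B$ such that $ab$ is square-free, greater than $1$ and coprime to $n$. By Eisenstein's criterion, applied to $bt^n-a$ or to its reciprocal, this polynomial is irreducible over the $n$th cyclotomic field. Hence $\alpha = (a/b)^{1/n}$ generates a field in $\cF(G)$, and $H(\alpha)^n = \max\{a,b\}$.

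For large $B$, this gives at least $cB^2$ numbers $\alpha$, where $c > 0$ depends only on $n$. Every prime dividing $ab$ ramifies in $\Q(\alpha)$, so a fixed field contains only finitely many of them. Thus, for every finite set $\mathcal{S} \subset \cF(G)$, we have
$$
\liminf_{B \to \infty}\frac{N(G,B)}{B^2} \geq c+\sum_{K \in \mathcal{S}}S_K,
$$
and the conclusion of Theorem \ref{numthm} fails. In the language of Section \ref{sectionQ}, the forms $bt^n-a$ trace out a full curve of $\cL$-degree one. We do not know whether Theorems \ref{mainthm} and \ref{numthm} hold with $5/4$ replaced by every exponent less than $2$.

\end{document}
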